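\documentclass[12pt,letterpaper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{P}_\C}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
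\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Uniformization by two-dimensional hyperbolic groups is Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns compact complex manifolds that are quotients of open subsets of complex flag varieties. Anosov homomorphisms are a rich source of such manifolds, and we ask whether there is any other. For surface groups, free groups, and more generally all non-elementary hyperbolic groups of cohomological dimension at most two, we show that the only other source is the classical theory of Kleinian groups on the Riemann sphere.

The classical case shows what has to be ruled out. Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two. A quasi-Fuchsian homomorphism $\Gamma\to\PSL(2,\C)$ uniformizes a pair of Riemann surfaces, and every pair occurs \cite{Ber60}. If one of the two surfaces is held fixed while the other degenerates, the homomorphisms accumulate on Bers' boundary groups \cite{Ber70}. These have accidental parabolics or are geometrically infinite, but they still act properly and cocompactly on a domain in $\CP^1$. So in dimension one a compact quotient does not force the Anosov property.

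Now let $\F$ be a complex flag variety, $G=\Aut_0(\F)$, and $W$ the Weyl group of $G$. We say that a homomorphism $\rho:\Gamma\to G$ \emph{divides} a nonempty open set $\Omega\subset\F$ if $\Omega$ is invariant and $\Gamma$ acts on it properly discontinuously with compact quotient. We do not assume that $\Omega$ is connected.

Building on work of Guichard-Wienhard \cite{GW12}, Kapovich-Leeb-Porti \cite{KLP18} constructed such sets from combinatorial data. A \emph{balanced ideal} $I\subset W$ determines a union of Schubert varieties, whose stabilizer is a parabolic subgroup $P_I<G$. If $\rho$ is $P_I$-Anosov, one removes from $\F$ a translate of this union for each point of $\partial\Gamma$. What is left is an open set $\Omega^I_\rho$ with compact quotient $\W^I_\rho$. Our main result is a converse.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a non-elementary word hyperbolic group with $\cd\Gamma\leq2$. Let $\F$ be a complex flag variety, and suppose that $\rho:\Gamma\to\Aut_0(\F)$ divides an open set $\Omega\subset\F$. Then at least one of the following holds:
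\begin{enumerate}
\item The action comes from a Kleinian group: $\F=\CP^1\times\F'$, where $\F'$ may be a point, and $\Omega=\Omega_0\times\F'$ for an open set $\Omega_0\subset\CP^1$ divided by $\Gamma$.
\item The action is Anosov: there is a balanced ideal $I$ of type $(P_I,\F)$ such that $\rho$ is $P_I$-Anosov and $\Omega=\Omega^I_\rho$.
\end{enumerate}
If $\F$ has no factor $\CP^1$, then \textup{(ii)} holds for a unique $I$.
\end{thm}

Here $\cd$ is cohomological dimension, so $\Gamma$ is torsion-free. Among torsion-free hyperbolic groups, the condition $\cd\Gamma\leq2$ is equivalent to $\dim\partial\Gamma\leq1$ \cite{BM91}. It holds for free groups, surface groups, torsion-free $C'(1/6)$ small cancellation groups, and torsion-free convex cocompact subgroups of $\PSL(2,\C)$ of infinite covolume. The theorem assumes no regularity, irreducibility or boundary map for $\rho$, and nothing about the size or shape of $\Omega$. In particular, Bers' boundary groups have no counterpart in the flag varieties of simple groups of higher rank.

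The closest earlier result is that of Stecker \cite{Ste24}. He showed that, for a homomorphism \emph{already known} to be Anosov with respect to a minimal parabolic subgroup, every cocompact domain lifts to a union of components of some $\Omega^I_\rho$. The Anosov property itself has been deduced from cocompactness in the presence of further structure, such as a convex domain \cite{Ben04,DGK24,Zim21} or a suitable bordification of the symmetric space \cite{KL18}. For conformal actions on spheres, Izeki \cite{Ize95,Ize02} deduced convex cocompactness from compactness of the quotient together with a smallness condition on the group, and our use of cohomological dimension is in the same spirit. Compact quotients of domains in $\CP^2$ were classified by Cano-Seade \cite{CS14}.

For projective space one need not even assume that the group acts by projective transformations. This gives a characterization of Anosov quotients in terms of their complex structure alone.

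\begin{thm}\label{thm:intrinsic}
Let $X$ be a compact connected complex manifold of dimension $n\geq3$. Suppose $\Gamma=\pi_1X$ is non-elementary hyperbolic with $\cd\Gamma\leq2$ and $\chi(\Gamma)\neq0$; for example, $\Gamma$ may be a nonabelian free group or a surface group of genus at least two. If the universal cover of $X$ is biholomorphic to an open subset of $\CP^n$, then $n=2a-1$ is odd and
\[
X\simeq\rho(\Gamma)\Big\backslash\Big(\CP^{n}-\bigcup_{x\in\partial\Gamma}\mathbb{P}(\xi_\rho(x))\Big),
\]
where $\rho:\Gamma\to\PSL(2a,\C)$ is Anosov with respect to the stabilizer of an $a$-plane, and $\xi_\rho$ is its limit map.
\end{thm}

Next we turn to deformations. Dumas-Sanders \cite{DS21} proved that all small deformations of the complex manifold $\W^I_\rho$ are Anosov quotients when the limit set is small enough. They asked how far this local version of Bers' theorem can be continued, with a view to understanding non-Anosov limits of Anosov homomorphisms. Theorem~\ref{thm:main} gives a complete answer for $(G,\F)$-structures.

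\begin{cor}\label{cor:components}
Let $\Gamma$ be as in Theorem~\ref{thm:main} and suppose that $\F$ has no factor $\CP^1$. Fix a closed manifold $M$, a surjection $\pi_1M\to\Gamma$, and a balanced ideal $I$ of type $(P_I,\F)$. In the space of $(G,\F)$-structures on $M$ whose holonomy factors through $\Gamma$, the Anosov quotients $\W^I_\rho$ form a union of connected components.
\end{cor}

Thus the $P_I$-Anosov property persists for as long as the geometric structure does. The condition on the holonomy is automatic if $M=\W^I_\rho$ with $\Omega^I_\rho$ simply connected, as it is for the small limit sets of \cite{DS21}. Comparable closedness theorems were known for convex projective structures \cite{Ben05} and for complete structures modelled on rank one Lie groups \cite{Tho15}.

The first step in the proof of Theorem~\ref{thm:main} does not use hyperbolicity, and it yields an analogue of the Ahlfors measure theorem.

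\begin{thm}\label{thm:measure}
Suppose that $\F$ has no factor $\CP^1$. If $\cd\Gamma\leq2$ and $\rho:\Gamma\to\Aut_0(\F)$ divides $\Omega\subset\F$, then $\F-\Omega$ has Lebesgue measure zero.
\end{thm}

The main idea is to work on one projective line at a time. Although $G$ does not act conformally on its complete flag variety, it does act conformally on the lines that fiber this variety, and these have real dimension two. Since $\Gamma$ also has dimension two, a winding number argument joins any two points of $\Omega$ on such a line by a chain of translates of a fundamental domain, each of definite size at its own scale. Comparing areas bounds the number of translates at each scale. The resulting estimate produces a continuous map from the complement of $\Omega$ onto $\partial\Gamma$, whose fibers turn out to be unions of Schubert varieties.

\subsection{Extensions and complements}

Examples in $\CP^2$ show that the hypotheses on $\Gamma$ cannot simply be dropped. This variety has an odd number of Schubert cells and so admits no balanced ideal. Nevertheless $\Z$ divides $\C^2-\{0\}$, the group $\Z^2$ divides $(\C^*)^2$, and hyperbolic groups of cohomological dimension four divide the ball. We do not know whether Theorem~\ref{thm:main} holds for hyperbolic groups of cohomological dimension three.

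The bound in Theorem~\ref{thm:measure} is sharp. The product of a closed surface group in $\mathrm{SL}(2,\R)$ with a cyclic group of homotheties has cohomological dimension three, and it divides the cone in $\C^2$ over the upper half plane, which is not dense.

The question in \cite[\S1.1]{DS21} is posed for the Teichm\"uller stack of all complex structures on $\W^I_\rho$, and we do not settle it in that form. Corollary~\ref{cor:components} shows that a family can leave the uniformized locus only if the $(G,\F)$-structures fail to continue along it.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and states the results we use. Section~\ref{sec:panels} contains the argument on lines and the proof of Theorem~\ref{thm:measure}. The map to $\partial\Gamma$ is built in Section~\ref{sec:boundary}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:anosov}. Sections~\ref{sec:deform} and~\ref{sec:covers} deduce Corollary~\ref{cor:components} and Theorem~\ref{thm:intrinsic}.

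\section{Preliminaries}\label{sec:prelim}

\subsection{Flag varieties and panels}

Let $G$ be a connected complex semisimple group of adjoint type. Fix Cartan and Borel subgroups $H<B$, with simple roots $\Pi$, Weyl group $W$ and longest element $w_0$. Let $G_c$ be a maximal compact subgroup meeting $H$ in a maximal torus. We write $\B=G/B$ for the complete flag variety and $\F=G/P_D$, where $B<P_D$.

The fixed points of $H$ on $\B$ are the points $wB$, $w\in W$. Let $X_w=\bar{BwB/B}$ be the Schubert variety of $w$. Then
\begin{equation}\label{eq:meet}
gX_w\cap g'X_{w_0w}\neq\emptyset\qquad\text{for all }g,g'\in G.
\end{equation}
Indeed, $wB\in X_w\cap w_0X_{w_0w}$, so \eqref{eq:meet} holds whenever $gB$ and $g'B$ are opposite. Such pairs are dense and the condition is closed.

For $\alpha\in\Pi$, let $G_{c,\alpha}<G_c$ be the associated connected subgroup with Lie algebra $\mathfrak{su}(2)$. These subgroups generate $G_c$. A \emph{panel} is a subset $gG_{c,\alpha}B/B\subset\B$ with $g\in G_c$. Equivalently, it is a fiber of the projection of $\B$ that forgets $\alpha$. Panels are projective lines, and $G$ maps panels to panels by M\"obius transformations. We need the following form of Chow's connectivity theorem.

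\begin{lem}\label{lem:gallery}
There is an integer $m$ with the following property. If $p_k\to p$ and $p_k'\to p$ in $\B$, then for large $k$ there are points $p_k=p_k^0,p_k^1,\dots,p_k^m=p_k'$ such that consecutive points lie on a common panel, and $p_k^j\to p$ for every $j$.
\end{lem}

\begin{proof}
Put $S=\bigcup_\alpha G_{c,\alpha}$. As $S$ generates $G_c$, there are vectors $Y_j\in\bigcup_\alpha\Lie(G_{c,\alpha})$ and words $g_j$ in $S$ such that the $\Ad(g_j)Y_j$ form a basis of $\Lie(G_c)$. The determinant of these vectors is a real analytic function of the letters of the words, and each letter ranges over a connected group. We may therefore take the letters as close to $1$ as we wish without changing their number. The map $(t_j)\mapsto\prod_jg_j\exp(t_jY_j)g_j^{-1}$ is a local diffeomorphism at $0$. Hence there is an $m$ such that $(V\cap S)^m$ is a neighborhood of $1$ for every neighborhood $V$ of $1$ in $G_c$.

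Now write $p_k=u_kB$ and $p_k'=u_kv_kB$ with $u_k,v_k\in G_c$ and $v_k\to1$. Factor $v_k$ into $m$ elements of $S$ that tend to $1$, and take partial products.
\end{proof}

\subsection{Round metrics}

The conformal metrics of curvature $1$ on a projective line $\ell$ are the visual metrics of the points of a hyperbolic $3$-space $\HH_\ell$ with boundary $\ell$. For $q\in\HH_\ell$, let $d_q$ be the corresponding distance and $\mu_q$ the area measure, normalized to have mass one. We use three standard facts.
\begin{itemize}
\item[(R1)] The optimal bi-Lipschitz constant between $d_q$ and $d_{q'}$ is $e^{\dist(q,q')}$.
\item[(R2)] If $q$ has distance $D$ from the geodesic with endpoints $x,y$, then $\sin(d_q(x,y)/2)=1/\cosh D$.
\item[(R3)] As $q\to y\in\ell$ along a geodesic, $\mu_q$ tends to the Dirac mass at $y$. If $A\subset\ell$ is measurable, then for almost every $y\notin A$ we have $\mu_q(A)\to0$ along every geodesic ending at $y$ (Fatou's theorem).
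\end{itemize}
Each panel has a preferred round metric $d$, the one invariant under its stabilizer in $G_c$.

\subsection{Hyperbolic groups}

Let $\Gamma$ be a torsion-free non-elementary hyperbolic group, with word length $|\cdot|$ and compactification $\bar\Gamma=\Gamma\cup\partial\Gamma$. The action on $\partial\Gamma$ is minimal, and each $\gamma\neq1$ has distinct fixed points $\gamma^\pm=\lim_{k\to\infty}\gamma^{\pm k}$. In addition (see \cite{CDP90}):
\begin{itemize}
\item[(H1)] If $\gamma_k\to x\in\partial\Gamma$ and $\gamma_k^{-1}\to y\in\partial\Gamma$, then $\gamma_k\to x$ uniformly on compact subsets of $\bar\Gamma-\{y\}$.
\item[(H2)] Each $x\in\partial\Gamma$ is the limit of a sequence $\gamma_k$ such that $\gamma_k^{-1}$ and $\gamma_k^{-1}x$ converge to distinct points.
\item[(H3)] There are $\lambda\in(0,1)$ and a metric $\delta$ inducing the topology of $\bar\Gamma$ such that, for each $R$ and some constant $C_R$, we have $\delta(\gamma,\gamma')\leq C_R\lambda^{|\gamma|}$ whenever $|\gamma^{-1}\gamma'|\leq R$.
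\end{itemize}
In (H3) one can take Floyd's metric \cite{Flo80} with exponential weights and $\lambda$ close to $1$; see \cite[Ch.~11]{CDP90}.

\subsection{Anosov homomorphisms}

Let $P>B$ be a proper parabolic subgroup, and let $\theta\subset\Pi$ consist of the simple roots occurring in its nilradical. Assume that $P$ is \emph{symmetric}, meaning that $w_0$ normalizes its Weyl group. Two points of $G/P$ are \emph{opposite} if the pair lies in the $G$-orbit of $(P,w_0P)$. The points opposite to a given one form a dense affine cell.

Let $a$ denote the Cartan projection of $G$. A homomorphism $\rho:\Gamma\to G$ is \emph{$P$-Anosov} if $\alpha(a(\rho(\gamma)))$ grows at least linearly in $|\gamma|$ for each $\alpha\in\theta$. This notion originates in \cite{Lab06,GW12}. We will verify it with the following criterion.

\begin{thm}[{\cite[Theorem 1.3]{GGKW17}}]\label{thm:GGKW}
A homomorphism $\rho$ of a hyperbolic group is $P$-Anosov if and only if both of the following hold:
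\begin{enumerate}
\item There is a continuous equivariant map $\xi_\rho:\partial\Gamma\to G/P$ that sends distinct points to opposite points, and sends $\gamma^+$ to an attracting fixed point of $\rho(\gamma)$ for each $\gamma$ of infinite order.
\item For each $\alpha\in\theta$, we have $\alpha(a(\rho(\gamma)))\to\infty$ as $|\gamma|\to\infty$.
\end{enumerate}
\end{thm}

The map $\xi_\rho$ is the \emph{limit map}. Condition (ii) will come from a well-known lemma.

\begin{lem}\label{lem:contract}
Suppose $g_k\in G$ converges to a constant $\xi$ uniformly on a nonempty open subset of $G/P$. Then $\alpha(a(g_k))\to\infty$ for all $\alpha\in\theta$, and a subsequence converges to $\xi$ on a dense subset of $G/P$.
\end{lem}

\begin{proof}
Write $g_k=u_k\exp(a(g_k))u_k'$ with $u_k,u_k'\in G_c$. It suffices to treat a subsequence along which $u_k$ and $u_k'$ converge. Then $\exp(a(g_k))$ converges to a constant on an open subset of the cell opposite to $w_0P$. In exponential coordinates on that cell it acts diagonally, and the numbers $e^{-\alpha(a(g_k))}$, $\alpha\in\theta$, are among its eigenvalues. All the eigenvalues must tend to zero, which gives both claims.
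\end{proof}

\subsection{Domains of discontinuity}

An \emph{ideal} is a subset $I\subset W$ that is downward closed in the Bruhat order. Its \emph{thickening} is the closed subvariety $\Phi^I=\bigcup_{w\in I}BwB/B$ of $\B$. The ideal is \emph{balanced} if $W=I\sqcup w_0I$. Let $P_I$ be the stabilizer of $\Phi^I$ in $G$, and put $\Phi^I_\xi=g\Phi^I$ for $\xi=gP_I$.

\begin{lem}\label{lem:PI}
If $I$ is balanced, then $P_I$ is a proper symmetric parabolic subgroup. Two points $\xi,\eta\in G/P_I$ are opposite if and only if $\Phi^I_\xi\cap\Phi^I_\eta=\emptyset$.
\end{lem}

\begin{proof}
The group $P_I$ contains $B$, and it is proper since $\emptyset\neq\Phi^I\neq\B$. If $p\in BwB/B$, then $wB\in\bar{Hp}$. Hence $p\in\Phi^I$ exactly when all $H$-fixed points of $\bar{Hp}$ are indexed by elements of $I$. It follows that the Weyl group of $P_I$ is $W_I=\{v\in W: vI=I\}$. This group also preserves $W-I=w_0I$, so it is normalized by $w_0$.

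By the Bruhat decomposition we may take $(\xi,\eta)=(P_I,vP_I)$ with $v\in W$. The $H$-invariant projective variety $\Phi^I\cap v\Phi^I$ is empty if and only if it has no $H$-fixed point. This means $I\cap vI=\emptyset$, which is equivalent to $vI=w_0I$ and thus to $vP_I=w_0P_I$.
\end{proof}

We say that $I$ has \emph{type} $(P_I,\F)$ if $\Phi^I$ is a union of fibers of $\B\to\F$. For a $P_I$-Anosov homomorphism $\rho$, set
\[
\Omega^I_\rho=\B-\bigcup_{x\in\partial\Gamma}\Phi^I_{\xi_\rho(x)}.
\]
When $I$ has type $(P_I,\F)$ we use the same symbol for the image of this set in $\F$, and we write $\W^I_\rho$ for the quotient of that image by $\Gamma$.

\begin{thm}[{\cite{KLP18}}]\label{thm:KLP}
Let $I$ be balanced and let $\rho$ be $P_I$-Anosov. Then $\Gamma$ acts properly discontinuously and cocompactly on $\Omega^I_\rho$. If $\gamma_k\to x\in\partial\Gamma$ and $C\subset\Omega^I_\rho$ is compact, then $\rho(\gamma_k)C$ accumulates only on $\Phi^I_{\xi_\rho(x)}$.
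\end{thm}

The last assertion follows from \cite[Proposition 6.5]{KLP18}. There is also a version with parameters \cite[\S3.3]{DS21}. The set $\A$ of $P_I$-Anosov homomorphisms is open in $\mathrm{Hom}(\Gamma,G)$, the \emph{universal domain} $\{(p,\rho):p\in\Omega^I_\rho\}$ is open in $\F\times\A$, and $\Gamma$ acts properly on it.

\section{Divisible domains along panels}\label{sec:panels}

In this section $\Gamma$ is any nontrivial group with $\cd\Gamma\leq2$; it is therefore infinite and torsion-free. Let $G=\Aut_0(\F)$ and suppose that $\rho:\Gamma\to G$ divides an open subset of $\F$. Then $\rho$ also divides its preimage in $\B$. Through the end of Section~\ref{sec:anosov}, $\Omega$ denotes this preimage and $\Lambda=\B-\Omega$. We write $\gamma p$ for $\rho(\gamma)p$.

\subsection{A cohomological dichotomy}

The two cases of Theorem~\ref{thm:main} are separated by the following condition:
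\begin{equation}\label{eq:V}
\text{Every closed $2$-form with compact support in $\Omega$ is exact on $\B$.}
\end{equation}

\begin{prop}\label{prop:dichotomy}
If \eqref{eq:V} fails, then case \textup{(i)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $\omega$ be a closed real $2$-form with compact support in $\Omega$ and with nonzero class in $H^2(\B,\R)$. By properness, $\omega$ and $\gamma^*\omega$ have disjoint supports for some $\gamma\in\Gamma$. Since $G$ is connected, $[\omega]^2=[\omega\wedge\gamma^*\omega]=0$.

By Borel's theorem \cite{Bor53}, $H^*(\B,\R)$ is the symmetric algebra on the real span of the roots, modulo the $W$-invariants of positive degree. So the square of the linear form $[\omega]$ is $W$-invariant, and $[\omega]$ spans a $W$-invariant line. Such a line is spanned by the root of a factor of type $A_1$. Thus $G=\PSL(2,\C)\times G'$ and $\B=\CP^1\times\B'$, and $\omega$ has nonzero integral on every \emph{horizontal line} $\CP^1\times\{b\}$. The support of $\omega$ therefore meets every horizontal line. A compact neighborhood $C\subset\Omega$ of the support contains a disc of fixed radius in each of them.

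Let $\Omega_0\subset\CP^1$ be the projection of $\Omega$, and let $\rho_1$ be the first component of $\rho$. We claim that $\Gamma$ acts properly on $\Omega_0$. Otherwise there are distinct $\gamma_k$ and points $z_k\to z\in\Omega_0$ with $\rho_1(\gamma_k)z_k\to z'\in\Omega_0$. If $\rho_1(\gamma_k)$ had a bounded subsequence, then infinitely many of the sets $\gamma_kC$ would meet a fixed horizontal line in sets of area bounded below. This is impossible, because the translates of $C$ have bounded multiplicity. So we may assume that $\rho_1(\gamma_k)$ converges to a point $z^+$ locally uniformly away from a point $z^-$. Then $z=z^-$ or $z'=z^+$, and after inverting the sequence if necessary we have $z^-\in\Omega_0$. Choose a closed disc $\Delta$ centered at $z^-$ and a point $b$ with $\Delta\times\{b\}\subset\Omega$. For large $k$ the set $\gamma_k(\Delta\times\{b\})$ covers all of a horizontal line except a tiny disc, so it meets $C$. This contradicts properness on $\Omega$, and the claim follows.

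Hence $\Gamma$ acts properly on $\Omega_0\times\B'$. The open subset $\Omega$ has compact quotient, so it is also closed there. As $\B'$ is connected, $\Omega=\Omega_0\times\B'$.
\end{proof}

From here until the proof of Theorem~\ref{thm:main}, we assume \eqref{eq:V}.

\subsection{Filling a panel}

Choose a smooth function $\psi\geq0$ with compact support $K\subset\Omega$ whose translates $\psi_\gamma=\psi\circ\gamma^{-1}$ sum to $1$ on $\Omega$. The action on $\Omega$ is free, so we can also choose an equivariant map of sets
\[
\pi:\Omega\to\Gamma\qquad\text{with }p\in\pi(p)K.
\]

For a compact set $C\subset\Omega$, let $\N(C)$ be the nerve of its translates. Its $k$-simplices are the ordered tuples $(\gamma_0,\dots,\gamma_k)$, repetitions allowed, with $\bigcap\gamma_iC\neq\emptyset$. In each dimension it is locally finite and has finitely many $\Gamma$-orbits. For a panel $\ell$, let $\N_\ell(C)$ be the subcomplex on which $\bigcap\gamma_iC$ meets $\ell$. Chains have real coefficients and may be infinite.

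A $k$-cochain $c$ on $\N(K)$ defines a form on $\Omega$,
\[
\omega(c)=\sum c(\gamma_0,\dots,\gamma_k)\,\psi_{\gamma_0}\,d\psi_{\gamma_1}\wedge\dots\wedge d\psi_{\gamma_k}.
\]
From $\sum\psi_\gamma=1$ one gets $d\omega(c)=\omega(dc)$, where $dc$ is the coboundary. In the same way, a cochain on $\N_\ell(K)$ defines a form on $\ell\cap\Omega$. Define a $2$-chain $z_\ell$ in $\N_\ell(K)$ by requiring
\[
\langle c,z_\ell\rangle=\int_\ell\omega(c)
\]
for all finitely supported $2$-cochains $c$. It is a cycle by Stokes' theorem.

The next lemma says that $z_\ell$ can be filled without moving far from $\ell$. It is the only place in the proof of Theorem~\ref{thm:main} where the dimension of $\Gamma$ matters.

\begin{lem}\label{lem:fill}
There is a compact set $K_1$, with $K\subset K_1\subset\Omega$, such that for every panel $\ell$ the cycle $z_\ell$ bounds a $3$-chain in $\N_\ell(K_1)$.
\end{lem}

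\begin{proof}
Let $C_k$ be the real vector space with basis $\Gamma^{k+1}$, so that $C_*$ is the standard free resolution of $\R$ over $\R\Gamma$. Since $\cd\Gamma\leq2$, there is a projective resolution $Q_*$ of $\R$ with $Q_3=0$. Choose equivariant chain maps $r:C_*\to Q_*$ and $i:Q_*\to C_*$, and an equivariant homotopy $h$, with
\begin{equation}\label{eq:homotopy}
1-ir=\partial h+h\partial.
\end{equation}
Regard $Q_2$ as a direct summand of a free module $F$, and extend $i$ to $F$ by zero on a complement. The module $F$ has a real basis that is freely permuted by $\Gamma$.

Under an equivariant map of free modules, a given basis vector occurs in the images of only finitely many members of each orbit of basis vectors. So all of these maps extend to infinite chains supported on finitely many orbits, and \eqref{eq:homotopy} may be applied to $z_\ell$.

Let $f:F\to\R$ be a coordinate function. Then $c=f\circ r$ is a cocycle because $Q_3=0$, and its restriction to $\N(K)$ has finite support. Thus $\omega(c)$ is closed with compact support in $\Omega$, and \eqref{eq:V} gives
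\[
f(rz_\ell)=\int_\ell\omega(c)=0.
\]
Hence $rz_\ell=0$, and therefore $z_\ell=\partial hz_\ell$.

By equivariance there is a finite symmetric set $T\subset\Gamma$, containing $1$, such that for each simplex $\sigma=(\gamma_0,\gamma_1,\gamma_2)$ of $\N(K)$ all vertices of $h\sigma$ lie in $\gamma_0T$. Put $K_1=TK$. Each such vertex $\gamma$ satisfies $\gamma K_1\supset\gamma_0K$. So $h\sigma$ lies in $\N_\ell(K_1)$ whenever $\sigma$ lies in $\N_\ell(K)$.
\end{proof}

\subsection{Chains of essential translates}

Choose $\epsilon\in(0,1)$ and a compact set $K_2\subset\Omega$ that contains the closed $\epsilon$-disc about each point of $K_1$, in each panel through that point. Given a panel $\ell$ and $\gamma\in\Gamma$, let $q_\gamma\in\HH_\ell$ be the round metric
\[
d_\gamma(p,p')=d(\gamma^{-1}p,\gamma^{-1}p').
\]
If $\gamma$ is a vertex of $\N_\ell(K_1)$, then $\ell\cap\gamma K_2$ contains a $d_\gamma$-disc of radius $\epsilon$.

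Now fix a panel $\ell$ and distinct points $x\in\ell\cap\Omega$ and $y\in\ell$.

\begin{defn}
A vertex $\gamma$ of $\N_\ell(K_1)$ is \emph{essential} if $d_\gamma(x,y)>\epsilon$ or $x\in\gamma K_2$. We write $E$ for the set of essential vertices, and $E'\subset E$ for the set of those with $d_\gamma(x,y)>\epsilon$.
\end{defn}

If $\gamma$ is inessential, then the open round disc $\Delta_\gamma=\{p\in\ell: d_\gamma(p,x)>\epsilon\}$ satisfies
\begin{equation}\label{eq:disc}
\ell\cap\gamma K_1\subset\Delta_\gamma\subset\ell-\{x,y\}.
\end{equation}
In particular, $\gamma$ is essential whenever $\gamma K$ contains $x$ or $y$.

By a \emph{chain} of essential vertices we mean a sequence in $E$ whose consecutive terms have distance at most $2$ in the $1$-skeleton of $\N_\ell(K_1)$.

\begin{prop}\label{prop:chain}
If $E$ is finite, then $y\in\Omega$ and there is a chain of essential vertices from $\pi(x)$ to $\pi(y)$.
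\end{prop}

\begin{proof}
Let $E_0$ be the set of endpoints of chains that start at $\pi(x)$. Let $S$ be the finite set of vertices of $\N_\ell(K_1)$ within distance $1$ of $E_0$, and let $s$ be its indicator function. Call a simplex \emph{mixed} if $s$ is not constant on its vertices.

All vertices of a mixed simplex are inessential. Indeed, an essential vertex of such a simplex would be within distance $2$ of $E_0$. It would then belong to $E_0$, and the whole simplex would lie in $S$.

Consider the smooth function $u=\sum_{\gamma\in S}\psi_\gamma$ on $\ell$, which has compact support in $\ell\cap\Omega$. For $p\in\ell\cap\Omega$, the elements $\gamma$ with $p\in\gamma K$ span a simplex $\sigma_p$, and the other functions $\psi_\gamma$ vanish near $p$. If $\sigma_p$ is not mixed, then $u$ is constant near $p$. It follows that $u=1$ near $x$ and that $u$ is constant near $y$.

It suffices to show that $u(y)=u(x)$. For then $y\in\gamma K$ for some $\gamma\in S$, so $y\in\Omega$ and the essential vertex $\pi(y)$ is within distance $2$ of $E_0$.

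Choose a coordinate $\zeta$ on $\ell$ with $\zeta(x)=\infty$ and $\zeta(y)=0$, and let $d\vartheta=d\arg\zeta$. By \eqref{eq:disc}, each $\Delta_\gamma$ is a Euclidean disc in $\C^*$. Choose a branch $\vartheta_\gamma$ of $\arg\zeta$ on it. The discs attached to the vertices of a mixed simplex have nonempty convex intersection, so the differences $\vartheta_{\gamma'}-\vartheta_\gamma$ along its edges are constants. Define a finitely supported $2$-cochain on $\N_\ell(K_1)$ by
\[
c(\gamma_0,\gamma_1,\gamma_2)=\big(s(\gamma_1)-s(\gamma_0)\big)\big(\vartheta_{\gamma_2}-\vartheta_{\gamma_1}\big)
\]
on mixed simplices, and by $c=0$ on the others. On the faces of a mixed $3$-simplex, $c$ is the cup product of two $1$-cocycles. On the faces of any other $3$-simplex it vanishes. So $c$ is a cocycle, and Lemma~\ref{lem:fill} gives
\begin{equation}\label{eq:zero}
\int_\ell\omega(c)=\langle c,z_\ell\rangle=0.
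\end{equation}

We now compute this integral directly. Let $\Theta=\sum\psi_\gamma\vartheta_\gamma$, summed over the inessential vertices; this is a smooth function on $\ell\cap\Omega$. Suppose that $\sigma_p$ is mixed. Expand the product defining $c$ into four terms. Three of them contribute nothing to $\omega(c)$ near $p$, because $\sum d\psi_\gamma=0$. The remaining term $s(\gamma_1)\vartheta_{\gamma_2}$ gives
\[
\omega(c)=du\wedge\sum_\gamma\vartheta_\gamma\,d\psi_\gamma=du\wedge(d\Theta-d\vartheta).
\]
If $\sigma_p$ is not mixed, then $\omega(c)$ and $du$ both vanish near $p$. The form $du$ has compact support in $\ell\cap\Omega-\{x,y\}$, so Stokes' theorem yields
\[
\int_\ell\omega(c)=-\int_\ell du\wedge d\vartheta=2\pi\big(u(y)-u(x)\big).
\]
Comparing with \eqref{eq:zero} completes the proof.
\end{proof}

\subsection{Counting essential translates}

Let $\tau:\R\to\HH_\ell$ be the unit speed geodesic from $x$ to $y$, with $\tau(0)$ the point closest to the preferred metric $q_1$.

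\begin{prop}\label{prop:count}
There are positive constants $R,b,N$, independent of $\ell$, $x$ and $y$, and there is a function $t:E'\to\Z$, such that:
\begin{enumerate}
\item For all $\gamma\in E'$ we have $\dist(q_\gamma,\tau(t(\gamma)))\leq R$ and $\mu_{\tau(t(\gamma))}(\ell\cap\gamma K_2)\geq b$.
\item Each fiber of $t$ has at most $N$ elements.
\item The function $t$ is bounded below. If $y\in\Omega$, it is also bounded above, and $E$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
By (R2), the inequality $d_\gamma(x,y)>\epsilon$ bounds the distance from $q_\gamma$ to $\tau$ in terms of $\epsilon$. This defines $t$ and $R$. Since $\ell\cap\gamma K_2$ contains a $d_\gamma$-disc of radius $\epsilon$, (R1) gives the rest of (i).

By properness there is a number $N_0$ such that no point lies in more than $N_0$ translates of $K_2$. Each $\mu_q$ has mass one, so (ii) holds with $N=N_0/b$. Note also that $E-E'$ has at most $N_0$ elements.

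Let $C\subset\Omega$ be a compact neighborhood of $x$. By (R3) and (i), the set $\gamma K_2$ meets $C$ whenever $t(\gamma)$ is sufficiently negative. Only finitely many translates of $K_2$ meet $C$, so $t$ is bounded below. If $y\in\Omega$, the same argument applies at $y$, and then $E$ is finite by (ii).
\end{proof}

\begin{cor}\label{cor:dense}
The set $\Lambda$ has measure zero. In particular, $\Omega$ is dense in $\B$.
\end{cor}

\begin{proof}
Let $\ell$ be a panel containing a point $x\in\Omega$, and let $y\in\ell\cap\Lambda$. By Proposition~\ref{prop:chain}, $E$ is infinite. By Proposition~\ref{prop:count}, $t$ is then unbounded above, and
\[
\limsup_{j\to+\infty}\mu_{\tau(j)}(\ell\cap\Omega)\geq b.
\]
This holds for every $y\in\ell\cap\Lambda$, so $\ell\cap\Lambda$ has zero area by (R3).

Thus the indicator function of $\Omega$ is almost everywhere constant on each panel. By Fubini's theorem, its pullback to $L^2(G_c)$ is right invariant under every $G_{c,\alpha}$. It is therefore invariant under $G_c$, and so it is constant. Since $\Omega$ is open and nonempty, the constant is $1$.
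\end{proof}

Theorem~\ref{thm:measure} follows from Proposition~\ref{prop:dichotomy} and Corollary~\ref{cor:dense}, the case of the trivial group being obvious.

\section{The map to the Gromov boundary}\label{sec:boundary}

From now on $\Gamma$ is also non-elementary hyperbolic. We will extend $\pi$ across $\Lambda$. The first step is an estimate on panels. It uses the summation by which Floyd \cite{Flo80} constructed maps in the opposite direction, from the boundary of a Kleinian group to its limit set.

\begin{lem}\label{lem:holder}
There are constants $C,\kappa>0$ such that any two points $x,y\in\Omega$ on a common panel satisfy
\[
\delta(\pi(x),\pi(y))\leq C\big(d(x,y)^\kappa+\lambda^{|\pi(x)|}\big).
\]
\end{lem}

\begin{proof}
We may assume $x\neq y$. Below, $C$ denotes various constants independent of $x$ and $y$. By Propositions~\ref{prop:count}(iii) and~\ref{prop:chain}, there is a chain of essential vertices from $\pi(x)$ to $\pi(y)$, which we may take to have no repetitions. Its steps have uniformly bounded word length, so (H3) gives
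\[
\delta(\pi(x),\pi(y))\leq C\sum_{\gamma\in E}\lambda^{|\gamma|}.
\]
The elements of $E-E'$ lie within bounded distance of $\pi(x)$, and they contribute at most $C\lambda^{|\pi(x)|}$.

The space of panels is compact, so each generator of $\Gamma$ is uniformly bi-Lipschitz on panels. By (R1) there is an $L>0$ such that $\dist(q_1,q_\gamma)\leq L|\gamma|$ for every panel and every $\gamma$. Put $D=\dist(q_1,\tau(0))$. The distance from $q_1$ to $\tau(j)$ is at least $\max(D,|j|)$, so for $\gamma\in E'$ we have
\[
L|\gamma|\geq\tfrac12\big(D+|t(\gamma)|\big)-R.
\]
By Proposition~\ref{prop:count}(ii),
\[
\sum_{\gamma\in E'}\lambda^{|\gamma|}\leq C\sum_{j\in\Z}\lambda^{(D+|j|)/2L}\leq Ce^{-\kappa D},\qquad\kappa=\frac{\log(1/\lambda)}{2L}.
\]
Finally, $e^{-D}\leq d(x,y)$ by (R2).
\end{proof}

\begin{thm}\label{thm:extension}
The map $\pi$ extends to an equivariant map $\pi:\B\to\bar\Gamma$ that sends $\Lambda$ onto $\partial\Gamma$ and is continuous at every point of $\Lambda$.
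\end{thm}

\begin{proof}
Let $p\in\Lambda$. If points $p_k\in\Omega$ converge to $p$, then $|\pi(p_k)|\to\infty$, since each $\gamma K$ is a compact subset of $\Omega$. Suppose that $p_k$ and $p_k'$ are two such sequences. We claim that $\delta(\pi(p_k),\pi(p_k'))\to0$.

Join $p_k$ to $p_k'$ by points $p_k^0,\dots,p_k^m$ as in Lemma~\ref{lem:gallery}. Because $\Omega$ is open and dense, the elements of $G_c$ that move all of these points into $\Omega$ form a dense set. Choose such elements $g_k\to1$. We can take them so close to $1$ that $g_kp_k\in\pi(p_k)K'$ and $g_kp_k'\in\pi(p_k')K'$, where $K'\subset\Omega$ is a fixed compact neighborhood of $K$.

Then $\pi(g_kp_k)$ is within bounded word distance of $\pi(p_k)$, so their $\delta$-distance tends to zero by (H3). The same holds for $p_k'$. All the points $g_kp_k^j$ lie in $\Omega$ and converge to $p$, and consecutive ones share a panel. The claim follows from $m$ applications of Lemma~\ref{lem:holder}.

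Since $\bar\Gamma$ is compact and $\Omega$ is dense, we can now define $\pi(p)=\lim\pi(p_k)\in\partial\Gamma$. This extension is equivariant, and a diagonal argument shows that it is continuous at $p$. The set $\Lambda$ is nonempty because $\Gamma$ is infinite, so $\pi(\Lambda)=\partial\Gamma$ by minimality.
\end{proof}

For $x\in\partial\Gamma$, put $\Lambda_x=\pi^{-1}(x)$. These are disjoint nonempty compact sets with $\gamma\Lambda_x=\Lambda_{\gamma x}$.

\begin{cor}\label{cor:convergence}
Suppose $\gamma_k\to x\in\partial\Gamma$ and $\gamma_k^{-1}\to y\in\partial\Gamma$. If $C\subset\B-\Lambda_y$ is compact, then $\gamma_kC$ accumulates only on $\Lambda_x$.
\end{cor}

\begin{proof}
The map $\pi$ takes finitely many values near each point of $\Omega$, and it is continuous at each point of $\Lambda$. So if $p_k\to p$ and $\pi(p_k)\to z\in\partial\Gamma$, then $p\in\Lambda_z$. This shows that $y$ is not in the closure of $\pi(C)$. By (H1), the sets $\pi(\gamma_kC)=\gamma_k\pi(C)$ converge to $x$, and the same observation finishes the proof.
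\end{proof}

\section{The ideal and the Anosov property}\label{sec:anosov}

We now show that the sets $\Lambda_x$ are thickenings. Maps from a subset of a flag variety onto the boundary of a group also underlie Weisman's extension of the Anosov condition \cite{Wei22}. In our situation neither a parabolic subgroup nor any transversality is given, and the first task is to find them.

\begin{prop}\label{prop:ideal}
There is a balanced ideal $I$ such that every $\Lambda_x$ contains a $G$-translate of $\Phi^I$.
\end{prop}

\begin{proof}
Fix $\gamma\neq1$ and an open neighborhood $U$ of $\Lambda_{\gamma^+}$ whose closure misses $\Lambda_{\gamma^-}$. By Corollary~\ref{cor:convergence}, a power of $\rho(\gamma)$ maps $\bar U$ into $U$, and this is an open condition on an element of $G$. The conjugates of elements $h\in H$ with $|\alpha(h)|>1$ for all $\alpha\in\Pi$ are dense in the complex group $G$. After conjugating $\rho$, we may therefore assume that $h\bar U\subset U$ for such an $h$.

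Put $I=\{w\in W: wB\in U\}$. Note that a fixed point of $h$ in $\bar U$ lies in $U$. If $w\in I$ and $p\in BwB/B$, then $h^{-k}p\to wB$, and hence $p\in U$. Therefore $X_w\subset\bar U$. It follows that $I$ is an ideal and that $\Phi^I\subset U$.

If $w\notin I$ and $p\in w_0Bw_0wB/B$, then $h^kp\to wB\notin\bar U$, and hence $p\notin U$. So the ideal $I'=w_0(W-I)$ satisfies $w_0\Phi^{I'}\subset\B-U$.

The translates of a thickening form a compact family, parametrized by $\B$. Apply $\gamma^k$ to $\Phi^I$ and $\gamma^{-k}$ to $w_0\Phi^{I'}$, and pass to a limit using Corollary~\ref{cor:convergence}. We find a translate of $\Phi^I$ in $\Lambda_{\gamma^+}$ and a translate of $\Phi^{I'}$ in $\Lambda_{\gamma^-}$. The set of $x$ for which $\Lambda_x$ contains a translate of a given thickening is closed and $\Gamma$-invariant. By minimality, every $\Lambda_x$ contains translates of both $\Phi^I$ and $\Phi^{I'}$.

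The sets $\Lambda_x$ are disjoint, so by \eqref{eq:meet} the union $I\cup I'$ cannot contain both $w$ and $w_0w$. Thus it has at most $|W|/2$ elements. But $|I|+|I'|=|W|$, so $I=I'$. This says that $I$ is balanced.
\end{proof}

Fix this ideal, and define subsets of $G/P_I$ by
\[
\K_x=\{\xi:\Phi^I_\xi\subset\Lambda_x\},\qquad\U_x=\{\xi:\Phi^I_\xi\cap\Lambda_x=\emptyset\}.
\]
Each $\K_x$ is compact and nonempty, and the set $\{(x,\xi):\xi\in\K_x\}$ is closed and $\Gamma$-invariant. Each $\U_y$ is open. If $x\neq y$, then $\K_x\subset\U_y$, and by Lemma~\ref{lem:PI} every point of $\K_x$ is opposite to every point of $\K_y$. Finally, Corollary~\ref{cor:convergence} gives:
\begin{equation}\label{eq:conv}
\begin{gathered}
\text{If }\gamma_k\to x,\ \gamma_k^{-1}\to y,\text{ and }C\subset\U_y\text{ is compact,}\\
\text{then }\gamma_kC\text{ accumulates only on }\K_x.
\end{gathered}
\end{equation}

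\begin{prop}\label{prop:point}
Each $\K_x$ is a single point.
\end{prop}

\begin{proof}
By (H2), choose $\gamma_k\to x$ with $\gamma_k^{-1}\to y$ and $\gamma_k^{-1}x\to z\neq y$. The compact set $\K_x$ lies in the affine cell opposite to any point of $\K_{x'}$, where $x'\neq x$. Identify this cell with a complex Euclidean space. By \eqref{eq:conv} and Montel's theorem, after passing to a subsequence the maps $\rho(\gamma_k)$ converge locally uniformly on $\U_y$ to a holomorphic map $f$ with values in $\K_x$.

The image of $f$ is all of $\K_x$. Indeed, if $\xi\in\K_x$, then a subsequence of $\gamma_k^{-1}\xi$ converges to some $\xi'\in\K_z\subset\U_y$, and $f(\xi')=\xi$. So the Euclidean norm of $f$ attains its maximum on the open set $\U_y$. By the maximum principle, $f$ is equal to a constant $\xi_0$ on some component of $\U_y$. Lemma~\ref{lem:contract} then shows that $f=\xi_0$ on a dense subset of $\U_y$. Hence $\K_x=\{\xi_0\}$.
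\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dichotomy} we may assume \eqref{eq:V}, which is automatic if $\F$ has no factor $\CP^1$. Write $\K_x=\{\xi(x)\}$. The map $\xi:\partial\Gamma\to G/P_I$ is equivariant and sends distinct points to opposite points. It is continuous because its graph is closed.

If $\gamma_k\to x$ and $\gamma_k^{-1}\to y$, then by \eqref{eq:conv} the maps $\rho(\gamma_k)$ converge to $\xi(x)$ locally uniformly on the nonempty open set $\U_y$. Every sequence tending to infinity in $\Gamma$ has a subsequence of this kind, so Lemma~\ref{lem:contract} gives condition (ii) of Theorem~\ref{thm:GGKW}. For $\gamma\neq1$, the powers of $\rho(\gamma)$ converge to $\xi(\gamma^+)$ locally uniformly on the neighborhood $\U_{\gamma^-}$ of that point. Their derivatives there tend to zero, so $\xi(\gamma^+)$ is an attracting fixed point. Thus $\rho$ is $P_I$-Anosov with limit map $\xi$.

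Since $\Phi^I_{\xi(x)}\subset\Lambda_x$, we have $\Omega\subset\Omega^I_\rho$. The action on $\Omega^I_\rho$ is proper by Theorem~\ref{thm:KLP}, so $\Omega=\Gamma K$ is closed in $\Omega^I_\rho$. It is also dense, by Corollary~\ref{cor:dense}. Hence $\Omega=\Omega^I_\rho$, and consequently $\Lambda_x=\Phi^I_{\xi(x)}$ for all $x$.

Next we check the type of $I$. Recall that $\Omega$ is a union of fibers of $\B\to\F$. Let $p,p'\in\Lambda$ lie in one fiber, and choose $g_k\to1$ in $G$ with $g_kp\in\Omega$. The union of the fibers that meet $K$ is a compact subset of $\Omega$, so $\pi(g_kp)$ and $\pi(g_kp')$ remain at bounded distance. Thus $\pi(p)=\pi(p')$. So each $\Lambda_x$ is a union of fibers, and $I$ has type $(P_I,\F)$.

Finally, suppose that (ii) also holds for a balanced ideal $J$. Every point of $\Lambda_x$ is a limit of points of $\gamma_kK$ for some sequence $\gamma_k\to x$. By Theorem~\ref{thm:KLP}, $\Lambda_x=\Phi^I_{\xi(x)}$ lies in a translate of $\Phi^J$. By Lemma~\ref{lem:PI} it is disjoint from another translate of $\Phi^J$. For $w\in I$, it follows from \eqref{eq:meet} that $w_0w\notin J$, that is, $w\in J$. Since $|I|=|J|$, we have $I=J$.
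\end{proof}

\section{Deformation spaces}\label{sec:deform}

Let $\Gamma$, $\F$ and $M$ be as in Corollary~\ref{cor:components}, and let $\hat M\to M$ be the covering with deck group $\Gamma$. From now on, domains are taken in $\F$. A $(G,\F)$-structure on $M$ whose holonomy factors through $\Gamma$ is given by a pair $(f,\rho)$, where $\rho:\Gamma\to G$ is a homomorphism and $f:\hat M\to\F$ is a $\rho$-equivariant local diffeomorphism. Let $\D$ be the space of these pairs, with the topology of pointwise convergence of $\rho$ and $C^1$ convergence of $f$ on compact sets.

For a balanced ideal $I$ of type $(P_I,\F)$, let $\D_I\subset\D$ consist of the pairs such that $\rho$ is $P_I$-Anosov and $f$ is a diffeomorphism onto $\Omega^I_\rho$. This subset is invariant under $G$ and under isotopy. The following is the precise form of Corollary~\ref{cor:components}.

\begin{thm}
The set $\D_I$ is open and closed in $\D$.
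\end{thm}

\begin{proof}
Openness is a standard argument. Let $(f_k,\rho_k)\to(f,\rho)\in\D_I$, and choose a compact set $C\subset\hat M$ with $\Gamma C=\hat M$. The universal domain is open, so for large $k$ the homomorphism $\rho_k$ is $P_I$-Anosov and $f_k(\hat M)\subset\Omega^I_{\rho_k}$.

Suppose that infinitely many $f_k$ fail to be injective, so that $f_k(p_k)=f_k(\gamma_kp_k')$ with $p_k,p_k'\in C$ and $p_k\neq\gamma_kp_k'$. The action on the universal domain is proper, so after passing to a subsequence $\gamma_k$ is constant and $p_k,p_k'$ converge. Since $f$ is injective, $p_k$ and $\gamma_kp_k'$ have the same limit. This contradicts $C^1$ convergence to a local diffeomorphism. So $f_k$ is injective for large $k$. Its image is closed in $\Omega^I_{\rho_k}$ by cocompactness, and it is dense by Theorem~\ref{thm:measure}. Hence $(f_k,\rho_k)\in\D_I$.

For closedness, let $\D'\subset\D$ be the set of pairs with $f$ injective. This set is closed. Indeed, if $f_k\to f$ and $f(p)=f(p')$ with $p\neq p'$, then for large $k$ the map $f_k$ takes the value $f(p)$ both near $p$ and near $p'$. If $(f,\rho)\in\D'$, then $\rho$ divides $f(\hat M)$. By Theorem~\ref{thm:main}, $\D'$ is therefore the disjoint union of the open sets $\D_I$. Each of them is closed in $\D'$, and hence in $\D$.
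\end{proof}

\section{Universal covers in projective space}\label{sec:covers}

To deduce Theorem~\ref{thm:intrinsic}, we must show that the deck transformations are projective. The following topological statement excludes the alternative.

\begin{prop}\label{prop:stein}
Let $X$ be a compact connected complex manifold of dimension $n\geq3$. Suppose that $\Gamma=\pi_1X$ has a finite classifying complex, that $\cd\Gamma\leq2$, and that $\chi(\Gamma)\neq0$. Then the universal cover $\tilde X$ is not biholomorphic to an open subset of a Stein manifold.
\end{prop}

\begin{proof}
Suppose that it is. By Rossi's theorem \cite{Ros63}, $\tilde X$ is then an open subset of its envelope of holomorphy $Z$, a Stein manifold whose points are the characters of the algebra $\mathcal{O}(\tilde X)$. The action of $\Gamma$ therefore extends to a holomorphic action on $Z$.

Let $Y$ be a compact oriented aspherical manifold with boundary with $\pi_1Y=\Gamma$, such as a regular neighborhood of a classifying complex in Euclidean space. Consider the oriented manifold
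\[
V=\Gamma\backslash(Z\times\tilde Y),
\]
which fibers over $Y$ with fiber $Z$. Since $Z$ is Stein, its homology vanishes above degree $n$. As $\cd\Gamma\leq2$ and $n+2<2n$, the Serre spectral sequence gives $H_{2n}(V,\Z)=0$.

Since $\tilde Y$ is contractible, there is a smooth equivariant map $f$ from $\tilde X$ to the interior of $\tilde Y$. There is also a smooth equivariant map $\sigma:\tilde Y\to\tilde X$. Indeed, $\tilde X$ is simply connected, so the obstructions lie in the groups $H^{j+1}(\Gamma,\pi_j\tilde X)$ with $j\geq2$, and these vanish. The graph of $f$ descends to a copy of $X$ in the interior of $V$. The graph of $\sigma$ descends to a copy of $Y$, of complementary dimension, with boundary in $\partial V$.

Up to an overall sign, the intersection number of these two submanifolds counts the $\Gamma$-orbits of fixed points of $f\circ\sigma:\tilde Y\to\tilde Y$, with their indices. This count is invariant under equivariant homotopies with values in the interior. Any two equivariant maps to the interior of $\tilde Y$ are homotopic in this way. So we may compute the count using the lift of the short time flow of a generic vector field on $Y$ that points inward along the boundary. By the Poincar\'e-Hopf theorem, the result is $\pm\chi(\Gamma)\neq0$. This contradicts $H_{2n}(V,\Z)=0$.
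\end{proof}

We combine this with the solution of the Levi problem over projective space, due to Fujita \cite{Fuj63} and Takeuchi \cite{Tak64}: a connected, locally pseudoconvex, unramified domain over $\CP^n$ is either Stein or $\CP^n$ itself. The use of envelopes to extend local biholomorphisms of projective space goes back to Ivashkovich \cite{Iva83}.

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}]
Identify $\tilde X$ with a domain $\Omega\subset\CP^n$, and let $v$ be a holomorphic vector field on $\Omega$. Its maximal analytic continuation is defined on a connected unramified domain over $\CP^n$ that contains $\Omega$. Like any domain of existence, this one is locally pseudoconvex. A torsion-free hyperbolic group has a finite classifying complex, so Proposition~\ref{prop:stein} shows that this domain is not Stein. It is therefore $\CP^n$. Thus the Lie algebra of holomorphic vector fields on $\Omega$ is $\mathfrak{g}=\mathfrak{sl}(n+1,\C)$.

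A deck transformation $\gamma$ now induces an automorphism $\gamma_*$ of $\mathfrak{g}$. For each $p\in\Omega$, it carries the subalgebra of fields vanishing at $p$ to the subalgebra of fields vanishing at $\gamma p$. Outer automorphisms exchange stabilizers of points with stabilizers of hyperplanes, so $\gamma_*=\Ad(g)$ for some $g\in\PSL(n+1,\C)$. A point is determined by its stabilizer, so $\gamma p=gp$ for all $p\in\Omega$.

Hence $\Omega$ is divided by a homomorphism $\rho:\Gamma\to\PSL(n+1,\C)$, and case (ii) of Theorem~\ref{thm:main} applies. The $n+1$ Schubert varieties of $\CP^n$ are nested linear subspaces, and the thickening of a balanced ideal contains exactly half of them. So $n+1=2a$, the thickening is a linear $\CP^{a-1}$, and $P_I$ is the stabilizer of an $a$-plane.
\end{proof}

\end{document}
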